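\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}_q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\bU}{\mathbf U}
\newcommand{\bI}{\mathbf I}
\newcommand{\KK}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp Engel identities]{Sharp Engel identities for quantum Schubert cell algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_\mu$ and $X_\lambda$, with $\mu<\lambda$, be the Lusztig root vectors
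attached to letters $i$ and $j$ of a reduced word. Johnson and Melikyan proved,
partly by computer, that in finite type $(\ad X_\mu)^{c_{\max}+1}$ kills
$X_\lambda$, where $c_{\max}$ is the largest of the coefficients $c_l$ of the
highest root. We determine, for every finite type and every pair $(i,j)$, the
exact set of nilpotency indices that occur. In the simply laced types the optimal
exponent is $\min(c_i,c_j)+1$, apart from one exception in type $A$.

For an arbitrary symmetrizable Kac--Moody algebra we bound each individual index
by two root coefficients, and show that the bound is attained exactly when two
double cosets are comparable in the Bruhat order. This gives a closed formula
for all reduced words in the classical types. We also show that the indices are
unbounded in every infinite type, and that a piecewise linear recursion computes
them in all types. No computer calculation is used.
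\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An Engel identity says that a fixed power of an adjoint map vanishes. For two
root vectors of a simple Lie algebra the least such power is read off from a root
string, and it is at most $4$. After quantization, root strings no longer control
the answer. The $q$-commutator of two root vectors can be nonzero when the sum of
the roots is not a root, and it depends on the reduced word used to define them.

\subsection{Main topics}

Let $X_\mu$ and $X_\lambda$ be Lusztig root vectors with $\mu<\lambda$. Their
\textit{nilpotency index} is the least $k$ with
\[
 (\ad X_\mu)^k(X_\lambda)=0 .
\]
Johnson and Melikyan \cite[Theorems 1.1 and 1.2]{JM} proved that in finite type
this index is at most $c_{\max}+1$, where $c_{\max}$ is the largest coefficient
of the highest root $\theta=\sum c_l\alpha_l$, and that some pair attains the
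bound. They reduce the problem to a list of bigrassmannian elements and treat
these one at a time, by computer in the types $E_n$.

We replace $c_{\max}$ by the optimal constant for each pair of letters, and find
all the values below it that occur. We also explain through the Bruhat order how
the index depends on the word, in any symmetrizable Kac--Moody type.

\subsection{Background on quantum Schubert cells}

A reduced expression $w=s_{i_1}\cdots s_{i_N}$ determines roots and root vectors
\[
 \beta_a=s_{i_1}\cdots s_{i_{a-1}}(\alpha_{i_a}),\qquad
 X_{\beta_a}=T_{i_1}\cdots T_{i_{a-1}}(E_{i_a}),
\]
ordered by $\beta_1<\dots<\beta_N$. The root vectors generate the algebra
$\cU_q^+[w]$ of Lusztig \cite{L} and De Concini, Kac and Procesi \cite{DKP}.

Suitably normalized root vectors are also cluster variables, and classes of
cuspidal modules over quiver Hecke algebras. In those settings, failure to
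commute is measured by Cao's $F$-invariant \cite{Cao} and by the $R$-matrix
invariant $\mathfrak d$ of \cite{KKKO}. The number $\nu$ defined below plays the
role of $\mathfrak d$, although our proofs do not use this dictionary. For words
adapted to a Dynkin quiver, Kashiwara and Oh \cite{KO} express $\mathfrak d$ by
the inverse of a quantized Cartan matrix, extending work of Fujita \cite{Fuj} in
types $ADE$. Oh \cite{Oh} proves folding formulas and treats
Kirillov--Reshetikhin modules. A tropical recursion for invariants of this kind
appears in \cite[Theorem 3.4]{GM}, and is solved there for adapted words.

Our concern is with arbitrary reduced words. Adapted words do not reach the
optimal constants: for $i=j=8$ in type $E_8$ they give index at most $2$, while
the maximum is $3$.

\subsection*{Conventions and Notation}

Let $\fg$ be a symmetrizable Kac--Moody algebra with connected Dynkin diagram,
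index set $\bI=[1,n]$, $n>1$, root system $\Delta$ and Weyl group $W$. The
invariant form is normalized so that the numbers
$d_i=\ip{\alpha_i}{\alpha_i}/2$ are coprime positive integers. Put
$\alpha_i^\vee=\alpha_i/d_i$ and $c_{ij}=\ip{\alpha_i^\vee}{\alpha_j}$. The
fundamental weights are $\varpi_i$, and $W_{(i)}=\langle s_l:l\ne i\rangle$ is
the stabilizer of $\varpi_i$. Cosets and double cosets of such subgroups are
ordered by the Bruhat order on their minimal elements. Finite Dynkin diagrams
have Bourbaki's labelling.

The base field $\KK$ is arbitrary, and $q\in\KK^\times$ is not a root of unity.
For homogeneous $a,b\in\cU_q(\fg)$ of weights $|a|,|b|$, put
\[
 (\ad a)(b)=[a,b]=ab-q^{\ip{|a|}{|b|}}ba .
\]
Following \cite{JM}, let $\Gamma(W)$ be the set of triples $x=(w,i,j)$ with
$\ell(s_iws_j)=\ell(w)-2$, let $x^*=(w^{-1},j,i)$, and let $\cN(x)$ be the least
$k$ with $(\ad E_i)^k(T_{ws_j}(E_j))=0$. The symmetries $T_l$ preserve
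$q$-commutators. So the nilpotency index of a pair $X_{\beta_a},X_{\beta_b}$ with
$a<b$ is $\cN(s_{i_a}\cdots s_{i_b},i_a,i_b)$. For $x=(w,i,j)\in\Gamma(W)$ we
always write
\[
 v=s_iws_j,\qquad \nu(x)=d_i\,(\cN(x)-1).
\]

\subsection{Main results}

In finite type, let $\theta_i$ be the dominant root in $W\alpha_i$, and put
\[
 M_{ij}=\min\bigl(\ip{\varpi_i}{\theta_j},\ip{\varpi_j}{\theta_i}\bigr),\qquad
 d_{ij}=\max(d_i,d_j).
\]

\begin{theorem}\label{thm:finite}
Let $\fg$ be of finite type, and fix $i,j\in\bI$. The values of $\nu$ on the
triples $(w,i,j)\in\Gamma(W)$ are exactly the multiples of $d_{ij}$ in
$[0,M_{ij}]$, with two exceptions.
\begin{enumerate}
\item In type $A_n$ with $\{i,j\}=\{1,n\}$, the only value is $0$.
\item If $i=j$ and the rank is $2$, or if $i=j=n$ in type $B_n$ or $C_n$, the
value $0$ is omitted.
\end{enumerate}
\end{theorem}

Since $M_{ij}\le d_ic_i$, this contains the bound of \cite{JM}. In simply laced
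types it gives
\[
 (\ad X_{\beta_a})^{\min(c_i,c_j)+1}(X_{\beta_b})=0
 \qquad(a<b,\ i=i_a,\ j=i_b),
\]
and outside case (1) the exponent is optimal for every $(i,j)$. In type $E_8$,
for example, the index $7$ occurs only for $i=j=4$, and the index is at most $3$
as soon as one of the letters is $1$ or $8$.

The upper bound comes from a statement about each single triple. Define
\[
 m(x)=\min\bigl(\ip{\varpi_i}{v\alpha_j},\ip{\alpha_i}{v\varpi_j}\bigr).
\]
Call $x$ \textit{comparable} if the double cosets $W_{(i)}s_ivW_{(j)}$ and
$W_{(i)}vs_jW_{(j)}$ are comparable in the Bruhat order.

\begin{theorem}\label{thm:bruhat}
For every symmetrizable $\fg$ and every $x\in\Gamma(W)$,
\[
 \nu(x)=\nu(x^*)\le m(x),
\]
and $\nu(x)=m(x)$ if and only if $x$ is comparable.
\end{theorem}

For finite type and $d_i=d_j$, the symmetry $\nu(x)=\nu(x^*)$ is verified case by
case in \cite[Theorem 1.3]{JM}. It corresponds to the symmetry of $\mathfrak d$.

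\begin{theorem}\label{thm:classical}
In types $A_n$, $B_n$, $C_n$ and $D_n$, we have $\nu(x)=m(x)$ if $x=(w,i,j)$ is
comparable, and $\nu(x)=m(x)-d_{ij}$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:infinite}
If $\fg$ is not of finite type, then for every pair $(i,j)$ the indices
$\cN(w,i,j)$ are unbounded.
\end{theorem}

Thus a uniform Engel identity for root vectors characterizes finite type.

\subsection{Outline and other results}

Section \ref{sec:qsc} expresses $\cN(x)$ through a quantum minor and shows that
it does not depend on $\KK$ or $q$. Theorem \ref{thm:bruhat} is proved in Section
\ref{sec:gamma}. Outside the classical types we do not obtain a closed formula
for the triples that are not comparable. They are covered by the following
recursion, proved in Section \ref{sec:recursion}.

\begin{theorem}\label{thm:recursion}
Let $\fg$ be symmetrizable and let $(i_1,\dots,i_N)$ be a reduced word. Start
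with $(t_1,\dots,t_N)=(-1,0,\dots,0)$. For $a=1,\dots,N-1$ in turn, let
$P_a=\{b\ge a:i_b=i_a\}$, compute all the numbers
\[
 \sigma_b=t_b+\sum_{a\le p<b}c_{i_pi_a}t_p\qquad(b\in P_a),
\]
and then, for each $b\in P_a\setminus\{a\}$, increase $t_b$ by
\[
 \max\bigl(0,\ \min\{\sigma_p:p\in P_a,\ p<b\}-\sigma_b\bigr).
\]
At the end, $t_b+1$ is the nilpotency index of the pair
$X_{\beta_1},X_{\beta_b}$, for every $b\ge2$.
\end{theorem}

This is a tropical form of the $T$-system of Geiss, Leclerc and Schr\"oer
\cite{GLS}. It is a recursion of the same kind as the one in \cite{GM}, and we do
not claim the idea as new. What we prove is that it computes nilpotency indices,
in every symmetrizable type and over every field. The other theorems do not
depend on it.

Section \ref{sec:links} constructs comparable triples from Coxeter elements of
root subsystems. Sections \ref{sec:classical} and \ref{sec:exceptional} complete
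the proofs of Theorems \ref{thm:finite} and \ref{thm:classical}. Theorem
\ref{thm:infinite} is proved in Section \ref{sec:infinite}.

\section{Quantum Schubert cells}\label{sec:qsc}

\subsection{Preliminaries}

Let $q$ first be an indeterminate. Let $\bU$ be the quantized enveloping algebra
of $\fg$ over $\mathbb Q(q)$, with generators $E_i,F_i,K_\mu$ and positive part
$\bU^+$. Write $K_i=K_{\alpha_i}$, $q_i=q^{d_i}$, and $T_i=T''_{i,1}$ in the
notation of \cite{L}. Thus $T_i^{-1}(E_i)=-K_i^{-1}F_i$.

Let $\cA$ be obtained from $\mathbb Z[q^{\pm1}]$ by inverting all $q^k-1$, $k>0$.
We write $\doteq$ for equality up to a unit of $\cA$. The $\cA$-algebra
$\bU_\cA$ generated by the $E_i,F_i,K_\mu$ is stable under all $T_i^{\pm1}$ and
has a triangular decomposition. For a general pair $(\KK,q)$ we set
$\cU_q(\fg)=\KK\otimes_\cA\bU_\cA$. In finite type this is the algebra used in
\cite{JM}, by the PBW theorem.

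Let $\omega$ be the automorphism of $\bU$ that exchanges $E_i$ and $F_i$ and
inverts $K_\mu$. Let $\tau$ be the antiautomorphism that fixes $E_i$ and $F_i$
and inverts $K_\mu$. The commuting operators $r_i,r_i'$ on $\bU^+$ are defined by
$r_i(E_j)=r_i'(E_j)=\delta_{ij}$ and
\[
 r_i(ab)=q^{\ip{\alpha_i}{|b|}}r_i(a)b+a\,r_i(b),\qquad
 r_i'(ab)=r_i'(a)b+q^{\ip{\alpha_i}{|a|}}a\,r_i'(b).
\]
We use the following facts from \cite{L}.

\begin{enumerate}
\item[(L1)] $\bU^+$ has a nondegenerate symmetric form, with values in $\cA$ on
$\bU^+_\cA$, such that $(aE_i,b)=(1-q_i^{-2})^{-1}(a,r_ib)$ and
$(E_ia,b)=(1-q_i^{-2})^{-1}(a,r_i'b)$ \cite[1.2.3, 1.2.13]{L}.
\item[(L2)] $aF_i-F_ia=(r_i(a)K_i-K_i^{-1}r_i'(a))/(q_i-q_i^{-1})$ for
$a\in\bU^+$ \cite[3.1.6]{L}.
\item[(L3)] $\ker r_i'=\{a\in\bU^+:T_i(a)\in\bU^+\}$, and $T_i$ maps this space
isometrically onto $\ker r_i$, on which the form is nondegenerate
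\cite[38.1.5, 38.1.6, 38.2.1]{L}. If $\ell(us_j)>\ell(u)$, then
$T_u(E_j)\in\bU^+$ \cite[40.1.2]{L}.
\item[(L4)] $\tau T_i\tau=T_i^{-1}$. For homogeneous $a$ we have
$T_i\omega(a)\doteq\omega T_i(a)$, with a factor depending only on $i$ and $|a|$
\cite[37.2.4]{L}.
\end{enumerate}

\subsection{Skew derivations and nilpotency indices}

For $a\in\bU^+$ put
\[
 \deg_i a=\max\{k:r_i^k(a)\ne0\},\qquad \deg_i0=-\infty .
\]
Let $a,b$ be nonzero and homogeneous, with $\deg_ia=k$ and $\deg_ib=l$. Iterating
the Leibniz rule gives $r_i^{k+l+1}(ab)=0$ and
\begin{equation}\label{eq:leading}
 r_i^{k+l}(ab)=q^{k\ip{\alpha_i}{|b|}-d_ikl}
 \begin{bmatrix}k+l\\k\end{bmatrix}_{q_i}r_i^k(a)\,r_i^l(b).
\end{equation}
Since $\bU^+$ is a domain, it follows that
\begin{equation}\label{eq:additive}
 \deg_i(ab)=\deg_ia+\deg_ib .
\end{equation}

\begin{proposition}\label{prop:degree}
For $x=(w,i,j)\in\Gamma(W)$ and every pair $(\KK,q)$,
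\[
 \cN(x)=1+\deg_iT_v(E_j),
\]
where the right side is computed over $\mathbb Q(q)$.
\end{proposition}

\begin{proof}
Put $Y=T_v(E_j)$. By (L3), $Y\in\ker r_i'$, and this kernel is stable under
$r_i$. For homogeneous $a\in\ker r_i'$, (L2) gives
\begin{equation}\label{eq:bracket}
 T_i^{-1}[E_i,T_i(a)]=[-K_i^{-1}F_i,a]=K_i^{-1}(aF_i-F_ia)\doteq r_i(a).
\end{equation}
Hence $(\ad E_i)^k(T_iY)\doteq T_i(r_i^kY)$ in $\bU_\cA$ for all $k$.

It remains to see that $r_i^kY$ stays nonzero over $\KK$ when $k=\deg_iY$. Up to
a unit, the root vector $Y$ is the dual basis vector of an element $b$ of the
canonical basis \cite[Proposition 4.26]{Ki}. By \cite[14.3.2]{L}, each space
$\bU^+E_i^l$ is spanned by canonical basis elements. So $k$ is the largest $l$
with $b\in\bU^+E_i^l$. The same theorem gives a canonical basis element $b_0$
with $b_0E_i^{(k)}\equiv b$ modulo $\bU^+E_i^{k+1}$. Therefore
\[
 (b_0,r_i^kY)\doteq(b_0E_i^{(k)},Y)\doteq1 .
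\]
An $\cA$-linear form on $\bU_\cA^+$ thus takes a unit value on $r_i^kY$, and this
element is nonzero in $\KK\otimes_\cA\bU^+_\cA\subset\cU_q(\fg)$.
\end{proof}

From now on we work over $\mathbb Q(q)$.

\subsection{Quantum minors}

For dominant $\lambda$, let $V(\lambda)$ be the simple module with highest weight
vector $\eta_\lambda$. Its extremal vectors are defined by
\[
 \eta_{s_lu\lambda}=F_l^{(\ip{\alpha_l^\vee}{u\lambda})}\eta_{u\lambda}
 \qquad(\ell(s_lu)>\ell(u)).
\]
Each spans its weight space. The module has a nondegenerate symmetric form with
orthogonal weight spaces, for which $F_l$ is adjoint to $q_lK_l^{-1}E_l$
\cite[19.1.2]{L}. We form tensor products with the coproduct
$E_l\mapsto E_l\otimes1+K_l\otimes E_l$,
$F_l\mapsto F_l\otimes K_l^{-1}+1\otimes F_l$. The product form then has the same
adjointness property. If $\xi,\xi'$ are killed by $E_l$ and their weights pair
with $\alpha_l^\vee$ to $h,h'$, then \cite[3.1.5]{L} gives
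\begin{equation}\label{eq:tensor}
 F_l^{(h+h')}(\xi\otimes\xi')=F_l^{(h)}\xi\otimes F_l^{(h')}\xi' .
\end{equation}

For weight vectors $\xi,\eta$ of such a module, define $D(\xi,\eta)\in\bU^+$ by
$(D(\xi,\eta),a)=(\xi,\omega(a)\eta)$ for all $a\in\bU^+$. Then
\begin{gather}
 r_iD(\xi,\eta)\doteq D(\xi,F_i\eta),\qquad
 r_i'D(\xi,\eta)\doteq D(E_i\xi,\eta),\label{eq:rD}\\
 D(\xi\otimes\xi',\eta\otimes\eta')\doteq D(\xi',\eta')\,D(\xi,\eta).
 \label{eq:DD}
\end{gather}
The first line follows from (L1). The second follows from \cite[3.1.5]{L},
because the product of $\bU^+$ is adjoint to its twisted coproduct. The
\textit{quantum minors} are the elements
$D(u\lambda,u'\lambda)=D(\eta_{u\lambda},\eta_{u'\lambda})$. The description of
inclusions between Demazure modules gives
\begin{equation}\label{eq:nonzero}
 D(u\varpi_l,u'\varpi_l)\ne0\iff u'W_{(l)}\le uW_{(l)};
\end{equation}
see \cite[Lemma 9.1.4]{KKKO}. The next lemma is also known (see
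\cite[Proposition 7.4]{GLS}). We include a proof in our conventions.

\begin{lemma}\label{lem:minor}
If $\ell(us_j)>\ell(u)$, then $T_u(E_j)$ is a nonzero multiple of
$D(us_j\varpi_j,u\varpi_j)$.
\end{lemma}

\begin{proof}
This is clear for $u=1$. Let $u=s_lu'$ with $\ell(u')<\ell(u)$. The vectors
$\xi=\eta_{u's_j\varpi_j}$ and $\eta=\eta_{u'\varpi_j}$ are killed by $E_l$. Put
$D=D(\xi,\eta)$ and $D'=D(us_j\varpi_j,u\varpi_j)$. By \eqref{eq:rD} and (L3),
both $T_l(D)$ and $D'$ lie in $\ker r_l$.

Let $a\in\ker r_l'$ have weight $u'\alpha_j$. Then
$\omega(a)\eta=(D,a)\,\xi/(\xi,\xi)$. Apply Lusztig's operator $T_l$ on
$V(\varpi_j)$. It is compatible with the automorphism $T_l$ \cite[37.1.2]{L}, and
it sends $\xi,\eta$ to nonzero multiples of
$\eta_{us_j\varpi_j},\eta_{u\varpi_j}$. By (L4) and (L3),
\[
 (D',T_l(a))=C\,(D,a)=C\,(T_l(D),T_l(a)),
\]
with $C\ne0$ independent of $a$. Hence $D'=C\,T_l(D)$, and induction applies.
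\end{proof}

\section{Duality and the Bruhat order on \texorpdfstring{$\Gamma(W)$}{Gamma(W)}}
\label{sec:gamma}

\subsection{The involution \texorpdfstring{$x\mapsto x^*$}{x to x*}}

\begin{proposition}\label{prop:dual}
For all $x\in\Gamma(W)$, we have $\nu(x)=\nu(x^*)$.
\end{proposition}

\begin{proof}
Put $Y=T_v(E_j)$ and $Y'=T_{v^{-1}}(E_i)$. Their weights are $\beta=v\alpha_j$
and $\gamma=v^{-1}\alpha_i$. Let $k=\deg_iY$ and $k'=\deg_jY'$. By Proposition
\ref{prop:degree} and symmetry, it suffices to prove $d_ik\le d_jk'$. We may
assume $k\ge1$. Define
\[
 Z_0=K_i^{-1}F_i,\qquad Z_{s+1}=[Z_s,Y].
\]

We first show that $Z_{k'+1}=0$. We use the antiautomorphism
$\Theta=\omega\tau T_v^{-1}$, a variant of the twist map of \cite{LY}. It acts on
weights by an isometry, so $\Theta[a,b]=[\Theta b,\Theta a]$. We have
$\Theta(Y)=F_j$, and (L4) gives $\Theta(Z_0)\doteq Y'K_{-\gamma}$. For
$a\in\ker r_j'$ of weight $\mu$, (L2) gives
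\[
 [F_j,aK_{-\mu}]=(F_ja-aF_j)K_{-\mu}\doteq r_j(a)K_{\alpha_j-\mu}.
\]
Since $Y'\in\ker r_j'$, we obtain
$\Theta(Z_s)\doteq r_j^s(Y')K_{s\alpha_j-\gamma}$. This vanishes for $s=k'+1$.

Next we find the leading term of $Z_s$ with respect to $\deg_i$. By
\eqref{eq:bracket}, $Z_1\doteq r_iY$. So $\deg_iZ_1=k-1$, and $r_i^{k-1}Z_1$ is a
multiple of $r_i^kY$. Put $h=-\ip{\alpha_i}{\beta}$. Formula \eqref{eq:leading},
applied to $Z_1Y$ and to $YZ_1$, shows that
\[
 \deg_i\bigl(Z_1Y-q^{h+2d_ik}\,YZ_1\bigr)<2k-1 .
\]
The weight of $Z_s$ is $s\beta-\alpha_i$, so $Z_{s+1}=Z_sY-q^{h+2d_js}YZ_s$.
Induction on $s$ and \eqref{eq:additive} now give
\[
 Z_{s+1}=\prod_{p=1}^{s}\bigl(q^{h+2d_ik}-q^{h+2d_jp}\bigr)\,Y^sZ_1+R_s,
 \qquad \deg_iR_s<\deg_i(Y^sZ_1).
\]
For $s=k'$ the left side is zero, so the product is zero. Hence $d_ik=d_jp$ for
some $p\le k'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bruhat}}

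\begin{lemma}\label{lem:cosets}
For $(w,i,j)\in\Gamma(W)$, we have $s_ivW_{(j)}\le vs_jW_{(j)}$ if and only if
$W_{(i)}s_ivW_{(j)}\le W_{(i)}vs_jW_{(j)}$.
\end{lemma}

\begin{proof}
Passing to minimal coset representatives preserves the Bruhat order
\cite[Proposition 2.5.1]{BB}. This gives the forward implication.

For the converse, let $u$ be the minimal element of $s_ivW_{(j)}$, and let $u_l$
be the minimal element of $W_{(l)}u$. Deodhar's criterion
\cite[Theorem 2.6.1]{BB} says that $u\le vs_j$ as soon as $u_l\le vs_j$ for all
$l\in\bI$. The element $u_l$ is a final segment of a reduced word for $u$, so its
only possible right descent is $j$. Thus it is the minimal element of
$W_{(l)}s_ivW_{(j)}$. If $l\ne i$, this double coset contains $v$, and
$u_l\le v<vs_j$. If $l=i$, then $u_l\le vs_j$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bruhat}]
By Proposition \ref{prop:degree}, Lemma \ref{lem:minor} and \eqref{eq:rD},
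\begin{equation}\label{eq:matrix}
 \cN(x)-1=\max\{k:D(\eta_{vs_j\varpi_j},F_i^k\eta_{v\varpi_j})\ne0\}.
\end{equation}
Put $h=\ip{\alpha_i^\vee}{v\varpi_j}$. Then
$F_i^{(h)}\eta_{v\varpi_j}=\eta_{s_iv\varpi_j}$, and this vector is killed by
$F_i$. So $\nu(x)\le\ip{\alpha_i}{v\varpi_j}$, with equality exactly when
$D(vs_j\varpi_j,s_iv\varpi_j)\ne0$. By \eqref{eq:nonzero} and Lemma
\ref{lem:cosets}, this means $W_{(i)}s_ivW_{(j)}\le W_{(i)}vs_jW_{(j)}$.

Now apply this to $x^*$, use Proposition \ref{prop:dual}, and invert the double
cosets. We get $\nu(x)\le\ip{\varpi_i}{v\alpha_j}$, with equality exactly when
$W_{(i)}vs_jW_{(j)}\le W_{(i)}s_ivW_{(j)}$. The two statements together prove the
theorem.
\end{proof}

\section{Nilpotency indices: A recursion for all types}\label{sec:recursion}

Fix $i\in\bI$ and write $\partial(\mu,\mu')=\deg_iD(\mu,\mu')$. The identity
behind the next lemma is the quantum $T$-system of \cite{GLS}. We derive it for
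both orders of the factors, because this rules out a cancellation of leading
terms.

\begin{lemma}\label{lem:tropical}
Let $\ell(us_k)>\ell(u)$ and $\ell(u's_k)>\ell(u')$, and put $\varpi=\varpi_k$.
Then
\begin{multline*}
 \partial(us_k\varpi,u's_k\varpi)+\partial(u\varpi,u'\varpi)\\
 =\max\Bigl(\partial(us_k\varpi,u'\varpi)+\partial(u\varpi,u's_k\varpi),\
 \sum_{l:\,c_{lk}<0}|c_{lk}|\,\partial(u\varpi_l,u'\varpi_l)\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
In $V(\varpi)\otimes V(\varpi)$ put
\[
 p_u=\eta_{u\varpi}\otimes\eta_{us_k\varpi},\qquad
 p'_u=\eta_{us_k\varpi}\otimes\eta_{u\varpi},\qquad z_u=p_u-q_kp'_u .
\]
The vector $z_1$ is a highest weight vector of weight $\lambda=2\varpi-\alpha_k$.
It generates a submodule $V\cong V(\lambda)$. By \eqref{eq:tensor} and induction
on $\ell(u)$, the vector $z_u$ is the extremal vector of $V$ of weight
$u\lambda$.

The vectors $p_u,p_u'$ are orthogonal and have the same nonzero norm. So the form
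is nondegenerate on $V$. The orthogonal projection onto $V$ is a module map, and
it sends $p_u$ to $z_u/(1+q_k^2)$ and $p_u'$ to $-q_kz_u/(1+q_k^2)$. The same
holds for $u'$. Put
\[
 P=D(p_u,p_{u'}),\quad P'=D(p'_u,p'_{u'}),\quad A=D(p'_u,p_{u'}),\quad
 B=\frac{D(z_u,z_{u'})}{1+q_k^2}.
\]
Projecting onto $V$ gives $D(z_u,p_{u'})=B$ and $D(p_u',z_{u'})=-q_kB$. That is,
\[
 P=B+q_kA,\qquad P'=B+q_k^{-1}A .
\]
Thus $P,P'$ and $A,B$ have the same span, and
\[
 \max(\deg_iP,\deg_iP')=\max(\deg_iA,\deg_iB).
\]

By \eqref{eq:DD} and \eqref{eq:additive}, both $\deg_iP$ and $\deg_iP'$ equal the
left side of the lemma, and $\deg_iA$ is the first entry of the maximum. Up to a
weight orthogonal to all roots, $\lambda=\sum_{l\ne k}|c_{lk}|\varpi_l$. Embed
$V(\lambda)$ in the corresponding tensor product of fundamental modules. By
\eqref{eq:tensor}, its extremal vectors are tensor products of extremal vectors.
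Hence $\deg_iB$ is the second entry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recursion}]
Let $i=i_1$ and $u_a=s_{i_2}\cdots s_{i_a}$, with $u_1=1$. For
$1\le a\le b\le N$ put
\[
 f_l(a,b)=\partial(u_b\varpi_l,u_a\varpi_l).
\]
These numbers are finite by \eqref{eq:nonzero}, and $f_l(a,a)=0$. Also
$f_l(a,b)=f_l(a,b-1)$ if $l\ne i_b$, and $f_l(a,b)=f_l(a-1,b)$ if $l\ne i_a$. For
$b>a$ put $t_b^{(a)}=f_{i_b}(a,b)-f_{i_b}(a,b-1)$. Then $f_l(a,b)$ is the sum of
the $t_p^{(a)}$ with $a<p\le b$ and $i_p=l$.

By Proposition \ref{prop:degree} and Lemma \ref{lem:minor}, the index of
$X_{\beta_1},X_{\beta_b}$ is $1+t_b^{(b-1)}$. The algorithm does not change $t_b$
after step $b-1$. So it suffices to show that after step $a$ we have
$t_b=t_b^{(a)}$ for all $b>a$.

By \eqref{eq:rD} and \eqref{eq:nonzero}, $f_l(1,b)$ is $1$ if
$l=i\in\{i_2,\dots,i_b\}$, and is $0$ otherwise. So $t^{(1)}_b$ is $1$ at the
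second occurrence of $i$, if there is one, and $0$ elsewhere. Step $1$ gives the
same result, since $\sigma_1=-1$ and all later $\sigma_b$ equal $-2$.

Let $a\ge2$ and $k=i_a$. If $i_b\ne k$, then $t_b^{(a)}=t_b^{(a-1)}$. For
$b\in P_a$, the induction hypothesis gives
\[
 \sigma_b=f_k(a-1,b)+f_k(a-1,b-1)+\sum_{l\ne k}c_{lk}f_l(a-1,b-1).
\]
Put $g(b)=f_k(a-1,b)-f_k(a,b)$. Then $g(a)=\sigma_a$, and $g(b)=g(b-1)$ for
$b\notin P_a$. For $b\in P_a\setminus\{a\}$, Lemma \ref{lem:tropical} with
$u=u_{b-1}$ and $u'=u_{a-1}$ reads
\begin{multline*}
 f_k(a,b)+f_k(a-1,b-1)\\
 =\max\Bigl(f_k(a-1,b)+f_k(a,b-1),\ -\sum_{l\ne k}c_{lk}f_l(a-1,b-1)\Bigr).
\end{multline*}
This says $g(b)=\min(g(b-1),\sigma_b)$. Hence
$g(b-1)=\min\{\sigma_p:p\in P_a,\ p<b\}$, and
\[
 t_b^{(a)}-t_b^{(a-1)}=g(b-1)-g(b)=\max(0,g(b-1)-\sigma_b).\qedhere
\]
\end{proof}

\begin{example}
In type $F_4$, take the word $(2,3,4,2,1,3,2,1,3,4,2,3,2)$, which is the element
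$\kappa_{14}$ of \cite{JM}. Steps $1,\dots,6$ raise $t_4,t_6,t_{10},t_7,t_8,t_{12}$
in turn from $0$ to $1$. In step $7$ we have
$(\sigma_7,\sigma_{11},\sigma_{13})=(1,1,-1)$, so $t_{13}$ becomes $2$. Nothing
changes afterwards, and $\cN=3$, as in \cite{JM}. Here $\nu=4$ and $m=6$, so this
triple is not comparable.
\end{example}

\section{Links and root subsystems}\label{sec:links}

In Sections \ref{sec:links}--\ref{sec:exceptional}, $\fg$ is of finite type. In
the classical types we use the usual coordinates $e_a$, with
$\alpha_a=e_a-e_{a+1}$ for $a<n$.

\subsection{The upper bound and the value zero}

By Proposition \ref{prop:dual}, $\nu(x)$ is divisible by $d_i$ and by $d_j$. So
is $m(x)$, because the pairing of a root $\beta$ with a weight is divisible by
$\ip{\beta}{\beta}/2$, and $\ip{\varpi_l}{\beta}$ is divisible by $d_l$. Theorem
\ref{thm:bruhat} gives $\nu(x)\le m(x)\le M_{ij}$. Hence $\nu(x)=kd_{ij}$ for an
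integer $k$ with
\[
 0\le k\le k_{ij}:=M_{ij}/d_{ij}.
\]
The highest root and the highest short root give the following values.
\begin{itemize}
\item In types $ADE$, $k_{ij}=\min(c_i,c_j)$.
\item In types $B_n$ and $C_n$, $k_{ij}=2$ if $1<i,j<n$, and $k_{ij}=1$
otherwise.
\item In type $F_4$, $k_{22}=k_{33}=3$. For the other pairs, $k_{ij}=2$ if
$|i-j|\le1$, and $k_{ij}=1$ if $|i-j|>1$.
\item In type $G_2$, $k_{11}=k_{22}=2$ and $k_{12}=k_{21}=1$.
\end{itemize}

\begin{proposition}\label{prop:zero}
The value $\nu=0$ occurs for $(i,j)$ if and only if $(i,j)$ is not as in Theorem
\ref{thm:finite}(2).
\end{proposition}

\begin{proof}
If $i\ne j$, take $v=1$. Then $m=0$.

Let $i=j$, outside the exceptions. There is a path $a,b,c$ in the Dynkin diagram
such that $a$ and $b$ are joined by a simple edge and $i\in\{a,b\}$. If $i=a$,
take $v=s_bs_cs_as_b$. Then $v\alpha_a=v^{-1}\alpha_a=s_bs_c\alpha_b$. If $i=b$,
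take $v=s_cs_bs_a$. Then $v\alpha_b=\alpha_a$, and $v^{-1}\alpha_b$ has positive
$\alpha_c$-coefficient. In both cases $v\alpha_i$ and $v^{-1}\alpha_i$ are
positive, and $v\alpha_i$ does not involve $\alpha_i$. So
$(s_ivs_i,i,i)\in\Gamma(W)$ and $m=0$.

In rank $2$, with $\bI=\{i,l\}$, any triple $(w,i,i)$ has $v=(s_ls_i)^ks_l$ in
reduced form. Since $v^{-1}\alpha_l<0$, the positive root
$v\alpha_i=v^{-1}\alpha_i$ is not $\alpha_l$. So $m>0$. The triple is comparable
because $vs_i=s_l(s_iv)s_l$.

Finally let $i=j=n$ in type $B_n$ or $C_n$. Each of $v\alpha_n$ and
$v^{-1}\alpha_n$ is a positive multiple of a coordinate vector, so $m>0$. The
coordinates of $v\varpi_n$ have equal absolute values. Each of $s_nv\varpi_n$ and
$vs_n\varpi_n$ arises from $v\varpi_n$ by negating one positive coordinate. These
two weights are therefore conjugate under $W_{(n)}=S_n$, and the triple is
comparable.
\end{proof}

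\subsection{Links}

\begin{definition}
Let $k\ge1$. An \textit{$(i,j;k)$-link} consists of pairs
$(\lambda,\alpha)\in W\cdot(\varpi_i,\alpha_i)$ and
$(\mu,\beta)\in W\cdot(\varpi_j,\alpha_j)$, and an element $g\in W$, such that
\[
 g^{-1}\lambda=\lambda-\alpha,\qquad g\mu=\mu-\beta,\qquad
 \alpha\ne\beta,\qquad \ip{\lambda}{\beta}=kd_{ij}.
\]
\end{definition}

In a link we have
$\ip{\lambda}{\beta}=\ip{\lambda}{\mu}-\ip{g^{-1}\lambda}{\mu}=\ip{\alpha}{\mu}$.
So exchanging the two pairs and inverting $g$ gives a $(j,i;k)$-link. Dividing
the pairs by $d_i$ and $d_j$, and renormalizing the form, gives an
$(i,j;k)$-link for the dual root system.

\begin{lemma}\label{lem:link}
If there is an $(i,j;k)$-link, then $\nu(w,i,j)=kd_{ij}$ for some
$(w,i,j)\in\Gamma(W)$.
\end{lemma}

\begin{proof}
After conjugating, we have $(\lambda,\alpha)=(\varpi_i,\alpha_i)$ and
$(\mu,\beta)=v(\varpi_j,\alpha_j)$ for some $v\in W$. Then
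$\ip{\varpi_i}{v\alpha_j}=\ip{v^{-1}\alpha_i}{\varpi_j}=kd_{ij}>0$. So
$v\alpha_j$ and $v^{-1}\alpha_i$ are positive roots. Since
$v\alpha_j\ne\alpha_i$, the triple $x=(s_ivs_j,i,j)$ lies in $\Gamma(W)$, and
$m(x)=kd_{ij}$.

The element $gs_i$ fixes $\varpi_i$, so it lies in $W_{(i)}$. Also
$vs_j\varpi_j=g\mu=(gs_i)s_iv\varpi_j$. The two double cosets are therefore
equal, and Theorem \ref{thm:bruhat} applies.
\end{proof}

To prove Theorem \ref{thm:finite}, it remains to verify exception (1), and to
find $(i,j;k)$-links for $1\le k\le k_{ij}$ in all other cases.

\subsection{Coxeter elements}

Fix a node $b$. Split $\bI=\bI_+\sqcup\bI_-$ into two sets of pairwise
nonadjacent nodes, with $b\in\bI_+$. Let $c_\pm$ be the product of the $s_l$ with
$l\in\bI_\pm$, and let $c=c_-c_+$. Table \ref{tab:coxeter} lists the first few
roots $c^pc_-\alpha_b$. A string of digits denotes the root with these
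coefficients.

\begin{table}[ht]
\caption{Links from Coxeter elements}\label{tab:coxeter}
\begin{tabular}{ccll}
\toprule
Type & $b$ & $c^pc_-\alpha_b$ for $p=0,1,\dots$ & Links\\
\midrule
$A_2$ & 1 & 11 & $(1,1;1)$\\
$B_2$ & 1 & 12 & $(1,1;1)$, $(2,1;1)$\\
$B_2$ & 2 & 11 & $(2,2;1)$\\
$B_3$ & 2 & 112, 122 & $(2,2;2)$\\
$D_4$ & 2 & 1111, 1211 & $(2,2;2)$\\
$G_2$ & 2 & 31, 32 & $(1,2;1)$, $(2,2;1)$, $(2,2;2)$\\
$F_4$ & 2 & 1120, 1242, 2342 & $(3,2;2)$, $(2,2;3)$\\
$E_6$ & 4 & 011110, 112221, 122321 & $(4,4;3)$\\
$E_7$ & 4 & 0111100, 1122211, & $(4,4;4)$\\
 & & 1223321, 1234321 & \\
$E_8$ & 4 & 01111000, 11222110, 12233221, & $(4,4;5)$, $(5,4;5)$, $(4,4;6)$\\
 & & 12344321, 23454321, 23465321 & \\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}
The links listed in Table \ref{tab:coxeter} exist.
\end{lemma}

\begin{proof}
Write a Coxeter element as $us_lu'$ with $u,u'\in W_{(l)}$. It sends $\varpi_l$
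to $\varpi_l-u\alpha_l$, and $(\varpi_l,u\alpha_l)=u(\varpi_l,\alpha_l)$. Apply
this to $c$ and to $c^{-1}$. For any node $a$, the data
\[
 g=c,\qquad(\lambda,\alpha)=(\varpi_a,\varpi_a-c^{-1}\varpi_a),\qquad
 (\mu,\beta)=c^p(\varpi_b,c_-\alpha_b)
\]
then satisfy the orbit conditions and the first two equations of a link. We have
$\ip{\lambda}{\beta}=d_ah$, where $h$ is the $\alpha_a$-coefficient of $\beta$.

The root $\alpha$ has $\alpha_a$-coefficient $1$, and it equals $\alpha_b$ if
$a=b$. So $\alpha\ne\beta$ if $h\ge2$, or if $d_a\ne d_b$, or if $a=b$ and
$\beta$ is not simple. Every entry of the table is of one of these kinds.
\end{proof}

\subsection{Transport along subsystems}

\begin{definition}
Let $\Psi$ be an irreducible root system with simple roots $\gamma_l$, and let
$a$ be one of its nodes. A node $i$ of $\Delta$ \textit{carries} $(\Psi,a)$ if
there is an isometric embedding $\iota:\Psi\to\Delta$ with
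$\iota\gamma_a=\alpha_i$ and $\ip{\varpi_i}{\iota\gamma_l}=0$ for all $l\ne a$.
\end{definition}

\begin{lemma}\label{lem:transport}
Suppose that $i$ carries $(\Psi,a)$ by $\iota$, that $j$ carries $(\Psi,b)$ by
$\iota'$, and that $\Psi$ has an $(a,b;k)$-link. Then $\Delta$ has an
$(i,j;k)$-link in each of the following cases:
\begin{enumerate}
\item $\iota=z\iota'$ for some $z\in W$;
\item $\Delta$ is simply laced, $\Psi$ is $D_4$, $E_6$ or $E_7$, and $a=b$ is the
branch node;
\item $\Delta$ is $B_n$ or $F_4$, and $\Psi$ is $B_2$ or $B_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify $\Psi$ with $\iota\Psi$. Then $\varpi_i=\varpi_a^\Psi+\pi$ and
$z\varpi_j=\varpi_b^\Psi+\pi'$, where $\pi$ and $\pi'$ are orthogonal to $\Psi$.
These two vectors are fixed by $W(\Psi)\subset W$. Take a link in $\Psi$ and
replace $\lambda,\mu$ by $\lambda+\pi,\mu+\pi'$. The result is a link in
$\Delta$.

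(2), (3) The roots of $\Delta$ in the span of $\iota\Psi$ form an irreducible
parabolic subsystem of the same rank as $\Psi$. In the listed cases it equals
$\iota\Psi$, as one sees by counting roots of each length. So $\iota\Psi$ is
conjugate to a standard parabolic subsystem, and likewise for $\iota'\Psi$. The
Dynkin diagram of $\Delta$ has only one subdiagram of type $\Psi$. Hence $\iota$
and $\iota'$ are $W$-conjugate up to a diagram automorphism of $\Psi$. This
automorphism fixes $b$, so we may absorb it into $\iota'$ and apply (1).
\end{proof}

\begin{corollary}\label{cor:one}
In types $ADE$ there is an $(i,j;1)$-link, unless the type is $A_n$ and
$\{i,j\}=\{1,n\}$.
\end{corollary}

\begin{proof}
A node $i$ carries $(A_2,1)$ by the pair $(\alpha_i,\alpha_l)$, for any neighbor
$l$. If $a,b,c$ is a path in the diagram, then $s_as_bs_c$ sends
$(\alpha_a,\alpha_b)$ to $(\alpha_b,\alpha_c)$. In a diagram with a branch node,
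these moves and their inverses connect all ordered pairs of adjacent nodes. In
type $A_n$ they connect all the pairs $(\alpha_l,\alpha_{l+1})$, and also all the
pairs $(\alpha_l,\alpha_{l-1})$. This covers $i,j<n$ and $i,j>1$. Now apply Lemma
\ref{lem:transport}(1).
\end{proof}

\section{Nilpotency indices: Types \texorpdfstring{$ABCD$}{ABCD}}
\label{sec:classical}

\begin{proof}[Proof of Theorem \ref{thm:finite} in types $ABCD$]
In type $A_n$ we have $k_{ij}=1$. By Corollary \ref{cor:one} and symmetry, only
$(i,j)=(1,n)$ remains. View $v$ as a permutation. If $m(w,1,n)>0$, then $v(n)=1$
and $v^{-1}(2)=n+1$. This gives $v\alpha_n=\alpha_1$, which contradicts
$\ell(s_1vs_n)=\ell(v)+2$. So $\nu=0$, which is exception (1).

In type $D_n$, Corollary \ref{cor:one} covers $k=1$. The nodes with $c_i=2$ are
those with $2\le i\le n-2$. Each carries $(D_4,2)$, the outer roots being
$\alpha_{i-1}$ and $e_{i+1}\pm e_{i+2}$. Lemma \ref{lem:transport} gives the
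links with $k=2$.

In type $B_n$, a node $i<n$ carries $(B_2,1)$ by $(\alpha_i,e_{i+1})$, and the
node $n$ carries $(B_2,2)$ by $(\alpha_{n-1},\alpha_n)$. This gives all links
with $k=1$. A node with $1<i<n$ carries $(B_3,2)$ by
$(\alpha_{i-1},\alpha_i,e_{i+1})$. This gives the links with $k=2$. Type $C_n$
follows by passing to the dual root system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Both $\nu(x)$ and $m(x)$ lie in $\{0,d_{ij},2d_{ij}\}$. By Theorem
\ref{thm:bruhat}, it suffices to show that $m(x)=2d_{ij}$ implies $\nu(x)>0$.

In this case the type is $B_n$, $C_n$ or $D_n$, and for $l=i,j$ we have
$\alpha_l=e_l-e_{l+1}$ and $\varpi_l=e_1+\dots+e_l$. View $v$ as a signed
permutation and put $S=\{v(1),\dots,v(j)\}$. The condition $m(x)=2d_{ij}$ says
that
\[
 v(j)=a,\quad v(j+1)=-b\quad(1\le a,b\le i),\qquad i\in S,\quad -(i+1)\in S .
\]
In particular $\pm b\notin S$, and so $b<i$.

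By \eqref{eq:matrix}, we must show that
$D(\eta_{vs_j\varpi_j},F_i\eta_{v\varpi_j})\ne0$. It is enough to find a nonzero
matrix coefficient at $q=1$. There the module lies in the $j$th exterior power of
the vector representation. This has an orthogonal basis of wedges $\xi_R$, indexed
by $j$-element sets $R$ of signed indices. Up to scalars, the two extremal
vectors are $\xi_S$ and $\xi_{S'}$, where $S'=(S\setminus\{a\})\cup\{-b\}$.

The root vector for $e_a+e_{i+1}$ sends $\xi_{S'}$ to $\pm\xi_{S''}$, where
$S''=(S\setminus\{-(i+1)\})\cup\{-b\}$. The root vector for $e_b-e_i$ sends
$\xi_{S''}$ to a signed sum of two wedges, obtained from $S''$ by the
substitutions $i\mapsto b$ and $-b\mapsto-i$. On the other hand, $F_i\xi_S$ is a
signed sum of the two wedges obtained from $S$ by $i\mapsto i+1$ and
$-(i+1)\mapsto-i$. The two sums have exactly one wedge in common, with index set
$(S\setminus\{-(i+1)\})\cup\{-i\}$. So $F_i\xi_S$ is not orthogonal to
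$U(\mathfrak n^+)\xi_{S'}$, as required.
\end{proof}

In type $A_n$ the double cosets $W_{(i)}uW_{(j)}$ form a chain, indexed by the
size of $u[1,j]\cap[1,i]$. Every triple is therefore comparable, and we obtain
the following rule.

\begin{corollary}
In type $A_n$, we have $\cN(w,i,j)=2$ if
\[
 v(j)\le i<v(j+1)\quad\text{and}\quad v^{-1}(i)\le j<v^{-1}(i+1),
\]
and $\cN(w,i,j)=1$ otherwise.
\end{corollary}

Up to a reflection of the permutation matrix, these inequalities define Fulton's
essential set \cite{Ful}. A connection with essential sets was anticipated in the
introduction of \cite{JM}.

\section{Nilpotency indices: The exceptional types}\label{sec:exceptional}

We now finish the proof of Theorem \ref{thm:finite}.

\subsection{Type \texorpdfstring{$G_2$}{G2}}

Table \ref{tab:coxeter} gives the links for the pairs $(1,2)$ and $(2,2)$.
Passing to the dual root system exchanges the nodes and gives those for $(1,1)$.

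\subsection{Type \texorpdfstring{$F_4$}{F4}}

The node $2$ carries $(B_3,2)$ by $(\alpha_1,\alpha_2,\alpha_3)$. The node $1$
carries it by $(\alpha_2,\alpha_1,\alpha_2+2\alpha_3+\alpha_4)$. Dropping the
first root shows that both nodes carry $(B_2,1)$. The nodes $3$ and $4$ carry
$(B_2,2)$, by $(\alpha_2,\alpha_3)$ and $(\alpha_2+2\alpha_3,\alpha_4)$.

Lemma \ref{lem:transport} now gives all links with $k=1$, and those with $k=2$
and $i,j\in\{1,2\}$. Table \ref{tab:coxeter} contains $(3,2;2)$ and $(2,2;3)$.
The pairs $i,j\in\{3,4\}$ follow by passing to the dual root system.

\subsection{Types \texorpdfstring{$E_6$, $E_7$, and $E_8$}{E6, E7, and E8}}

The highest roots are $122321$, $2234321$ and $23465432$. The case $k=1$ is
Corollary \ref{cor:one}. Let $\Psi_2=D_4$, $\Psi_3=E_6$ and $\Psi_4=E_7$, each
marked at its branch node. The same diagrams are attached to these values of $k$
in the classification of simple flops by Katz and Morrison \cite{KM}.

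\begin{lemma}
Let $k\in\{2,3,4\}$. In type $E_n$, every node $i$ with $c_i\ge k$ carries
$\Psi_k$.
\end{lemma}

\begin{proof}
Regard $E_6\subset E_7\subset E_8$ in the standard way. Table \ref{tab:arms}
lists three chains of roots for each node $i$. There $\alpha_{245}$ stands for
$\alpha_2+\alpha_4+\alpha_5$, and similarly for other subscripts. None of the
roots in row $i$ involves $\alpha_i$. The first root of each chain has inner
product $-1$ with $\alpha_i$, and consecutive roots of a chain have inner product
$-1$. All other inner products between distinct roots of the row, including
$\alpha_i$, are zero.

Keep initial segments of the three chains, of lengths $(1,1,1)$, $(1,2,2)$ or
$(1,2,3)$ for $k=2,3,4$ respectively. Together with $\alpha_i$ they form a simple
system of type $\Psi_k$. Whenever $c_i\ge k$ in $E_n$, these segments exist and
lie in $E_n$.
\end{proof}

\begin{table}[ht]
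\caption{Subsystems branching at a given node, type $E_n$}\label{tab:arms}
\begin{tabular}{clll}
\toprule
$i$ & First chain & Second chain & Third chain\\
\midrule
1 & $\alpha_3$ & $01121000$ & $01122210$\\
2 & $\alpha_4$ & $\alpha_{345},\ \alpha_{678}$ & $\alpha_{13456},\ \alpha_7$\\
3 & $\alpha_1$ & $\alpha_{245},\ \alpha_{67}$ & $\alpha_4,\ \alpha_{56},\ \alpha_{78}$\\
4 & $\alpha_2$ & $\alpha_3,\ \alpha_1$ & $\alpha_5,\ \alpha_6,\ \alpha_7$\\
5 & $\alpha_4$ & $\alpha_{234},\ \alpha_1$ & $\alpha_6,\ \alpha_7,\ \alpha_8$\\
6 & $\alpha_5$ & $\alpha_7,\ \alpha_8$ & $01121000,\ \alpha_1,\ \alpha_3$\\
7 & $\alpha_8$ & $\alpha_6,\ \alpha_5$ & $11232100,\ \alpha_2$\\
8 & $\alpha_7$ & $01122210$ & $22343210$\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab:coxeter} and Lemma \ref{lem:transport}(2) now give all the
required links with $k\le4$. Values $k\ge5$ arise only in type $E_8$, for
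$i,j\in\{4,5\}$. Table \ref{tab:coxeter} covers all of them except
$(i,j;k)=(5,5;5)$. The next lemma completes the proof of Theorem
\ref{thm:finite}.

\begin{lemma}
In type $E_8$ there is a triple $(w,5,5)\in\Gamma(W)$ with $\nu=5$.
\end{lemma}

\begin{proof}
Let $v$ be the product of the reflections in the four pairwise orthogonal roots
\[
 \gamma_1=23464321,\quad\gamma_2=11122221,\quad
 \gamma_3=11222211,\quad\gamma_4=01111110 .
\]
Then $v=v^{-1}$ and $v\alpha_5=\alpha_5+\gamma_1=23465321$. So
$x=(s_5vs_5,5,5)$ lies in $\Gamma(W)$, and $m(x)=5$. We have
$v\varpi_5=\varpi_5-4\gamma_1-2\gamma_2-2\gamma_3-\gamma_4$. In the basis of
fundamental weights,
\begin{align*}
 v\varpi_5&=(-1,-1,-1,-1,5,-2,-1,-1),\\
 s_5v\varpi_5=v\varpi_5-5\alpha_5&=(-1,-1,-1,4,-5,3,-1,-1),\\
 vs_5\varpi_5=v\varpi_5-v\alpha_5&=(-1,-1,-1,-1,4,-1,-1,-1).
\end{align*}
The last two weights have the same inner product with $\varpi_5$. The group
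$W_{(5)}=S_5\times S_4$ belongs to the paths $1,3,4,2$ and $6,7,8$. In the
permutation coordinates of these two factors, which are defined up to a common
shift in each factor, the two weights are
\[
 (2,3,4,0,1\mid3,0,1,2)\qquad\text{and}\qquad(0,1,2,3,4\mid0,1,2,3).
\]
So they are conjugate under $W_{(5)}$. Hence $x$ is comparable and $\nu(x)=5$.
\end{proof}

\section{Nilpotency indices: The infinite types}\label{sec:infinite}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Relabel the nodes so that $i=1$, and put $c=s_1\cdots s_n$. In an infinite
irreducible Coxeter group, every power of a Coxeter word is reduced \cite{Sp}. So
for $k\ge1$ the triple $x_k=(c^ks_1\cdots s_j,1,j)$ lies in $\Gamma(W)$. For this
triple,
\[
 s_1v\varpi_j=c^k\varpi_j,\qquad
 vs_j\varpi_j=s_1c^{k+1}\varpi_j=(s_2\cdots s_n)\,c^k\varpi_j .
\]
The two double cosets are therefore equal. The proof of Theorem \ref{thm:bruhat}
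then gives
\[
 \nu(x_k)=\ip{\alpha_1}{v\varpi_j}=\ip{\gamma_k}{\varpi_j}=d_j\,a_j(k),
 \qquad\text{where }\gamma_k=-c^{-k}\alpha_1=\sum_la_l(k)\alpha_l .
\]

The roots $\gamma_k=c^{1-k}s_n\cdots s_2(\alpha_1)$ belong to distinct letters of
the reduced word $(s_n\cdots s_1)(s_n\cdots s_1)\cdots$. So they are positive and
pairwise distinct. The relation $\gamma_{k+1}=s_n\cdots s_1(\gamma_k)$ reads
\[
 a_l(k+1)+a_l(k)=\sum_{p<l}|c_{lp}|\,a_p(k+1)+\sum_{p>l}|c_{lp}|\,a_p(k).
\]
All terms are nonnegative. So if the sequence $a_l$ is bounded, then $a_p$ is
bounded for every neighbor $p$ of $l$. If $a_j$ were bounded, all coordinates
would be bounded, since the diagram is connected. This is impossible for
infinitely many distinct roots.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, \textit{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

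\bibitem{Cao} P. Cao, \textit{$F$-invariant in cluster algebras},
arXiv:2306.11438.

\bibitem{DKP} C. De Concini, V. Kac, and C. Procesi, \textit{Some quantum
analogues of solvable Lie groups}, Geometry and analysis (Bombay, 1992), Tata
Inst. Fund. Res., 1995, 41--65.

\bibitem{Fuj} R. Fujita, \textit{Graded quiver varieties and singularities of
normalized $R$-matrices for fundamental modules}, Selecta Math. (N.S.)
\textbf{28} (2022).

\bibitem{Ful} W. Fulton, \textit{Flags, Schubert polynomials, degeneracy loci,
and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem{GLS} C. Geiss, B. Leclerc, and J. Schr\"oer, \textit{Cluster structures
on quantum coordinate rings}, Selecta Math. (N.S.) \textbf{19} (2013), 337--397.

\bibitem{GM} \textit{Generalized minors, $F$-polynomials and $q$-characters of
Kirillov--Reshetikhin modules}, preprint (2026), arXiv:2612.26077.

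\bibitem{JM} G. Johnson and H. Melikyan, \textit{Nilpotency indices for quantum
Schubert cell algebras}, arXiv:2409.13883.

\bibitem{KKKO} S.-J. Kang, M. Kashiwara, M. Kim, and S.-j. Oh, \textit{Monoidal
categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018),
349--426.

\bibitem{KO} M. Kashiwara and S.-j. Oh, \textit{$t$-quantized Cartan matrix and
R-matrices for cuspidal modules over quiver Hecke algebras}, arXiv:2302.08700.

\bibitem{KM} S. Katz and D. R. Morrison, \textit{Gorenstein threefold
singularities with small resolutions via invariant theory for Weyl groups},
J. Algebraic Geom. \textbf{1} (1992), 449--530.

\bibitem{Ki} Y. Kimura, \textit{Quantum unipotent subgroup and dual canonical
basis}, Kyoto J. Math. \textbf{52} (2012), 277--331.

\bibitem{LY} T. H. Lenagan and M. T. Yakimov, \textit{Prime factors of quantum
Schubert cell algebras and clusters for quantum Richardson varieties}, J. Reine
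Angew. Math. \textbf{750} (2019), 123--156.

\bibitem{L} G. Lusztig, \textit{Introduction to quantum groups}, Progress in
Mathematics 110, Birkh\"auser, 1993.

\bibitem{Oh} S.-j. Oh, \textit{Folding of $\mathfrak d$-invariants via
$F$-invariants with applications to quiver Hecke KR-modules}, arXiv:2611.20611.

\bibitem{Sp} D. E. Speyer, \textit{Powers of Coxeter elements in infinite groups
are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

\end{thebibliography}

\end{document}
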